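# CORE: Covariate-assisted multiple testing under unknown dependence, at no asymptotic cost in power

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the false discovery rate (FDR) can be controlled under unknown dependence of any strength, from a single vector of $z$-values, without giving up the power of the covariate-assisted oracle. Our first procedure controls the FDR in finite samples under *every* joint law of the noise with standard normal marginals, provided the effects are exchangeable and independent of the noise. When the dependence happens to be weak, it asymptotically matches the local false discovery rate oracle for every prior. Our second procedure controls the FDR for *every fixed* vector of effects and every Gaussian correlation matrix. Under weak dependence it matches the oracle for every conditional Gaussian mixture model. Both rest on rigidity theorems showing that harmful dependence leaves a trace in the histogram that signal cannot reproduce. Three impossibility results mark the limits of these guarantees.

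## 1 Introduction

### 1.1 Covariates and Dependence

For $i=1,\dots,n$ we observe a covariate $x_i\in\mathbb R^d$ and a statistic
$$z_i=\theta_i+\varepsilon_i,\qquad \varepsilon_i\sim\mathcal N(0,1),$$
and we test $H_i:\theta_i=0$. If a procedure makes $R$ rejections and $V$ of them are false, its false discovery proportion is $\mathrm{FDP}=V/\max\{R,1\}$. We require $\mathrm{FDR}=\mathbb E[\mathrm{FDP}]\le\alpha$ for a given $\alpha\in(0,1)$.

AdaPT (Lei and Fithian, 2018) and AdaPT-GMM (Chao and Fithian, 2021) learn from the covariates where to reject, and they remain valid when their working model is wrong. Their guarantee needs independent null statistics. Chao and Fithian identify this as the main unresolved problem for their method and its competitors.

We remove that assumption without asking the analyst to know, bound or estimate the dependence. We prove FDR control under either of two conditions.

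- **(E) Exchangeable effects, arbitrary noise.** The pairs $(x_i,\theta_i)$ are exchangeable and independent of $\varepsilon=(\varepsilon_1,\dots,\varepsilon_n)$. The joint law of $\varepsilon$ is unrestricted.
- **(G) Arbitrary effects, Gaussian noise.** The pairs $(x_i,\theta_i)$ are fixed, and $\varepsilon\sim\mathcal N(0,\Sigma)$ for an arbitrary unknown correlation matrix $\Sigma$.

Condition (E) includes every empirical Bayes model in which the pairs are drawn i.i.d., independently of the noise. Condition (G) is fully frequentist.

### 1.2 The Oracle Benchmark

To measure power, let the pairs $(x_i,\theta_i)$ be i.i.d. from a prior $P$, independently of $\varepsilon$. For a region $\Gamma\subseteq\mathbb R^d\times\mathbb R$, put
$$r(\Gamma)=\mathbb P\{(x_1,z_1)\in\Gamma\},\qquad v(\Gamma)=\mathbb P\{\theta_1=0,\ (x_1,z_1)\in\Gamma\}.$$
An oracle who knows $P$ can reject the fraction
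$$r^*=\sup\{r(\Gamma): v(\Gamma)\le\alpha\, r(\Gamma)\},$$
by thresholding the local false discovery rate $\mathrm{lfdr}(x,z)=\mathbb P(\theta_1=0\mid x_1=x,z_1=z)$ (Sun and Cai, 2007; Lei and Fithian, 2018). We call a procedure **oracle efficient** if, as $n\to\infty$,
$$\mathrm{FDP}\le\alpha+o_P(1)\qquad\text{and}\qquad R/n\ge r^*-o_P(1).$$
Such a procedure also matches the oracle's true discoveries, because any feasible region can be enlarged until its constraint binds or it fills the space.

### 1.3 Obstacles under Unknown Dependence

Three facts suggest that oracle efficiency is incompatible with validity under unknown dependence.

1. The Benjamini–Yekutieli (2001) procedure divides $\alpha$ by about $\log n$. This factor is sharp for general $p$-values (Guo and Rao, 2008), and it drives $R/n$ to zero for every fixed prior.
2. Joint normality does not rescue even the Benjamini–Hochberg (1995) procedure. It can exceed its level (Dobriban, 2026), and by an unbounded factor as $\alpha\to0$ (Lei, 2026).
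3. Correlation can widen the histogram of null $z$-values so that it looks like signal (Efron, 2007). A method that learns from the histogram risks learning from noise.

We show that the resemblance in the third point is never exact in the cases that matter, and that this overcomes the first two. The table summarizes our results.

| FDR control required under | Oracle efficiency under weak dependence |
|---|---|
| (E) | attained for all priors (Theorem 2.2) |
| (G) | attained for all conditional Gaussian mixtures (Theorem 3.2) |
| (G) | impossible for all priors at once, for small $\alpha$ (Theorem 4.1b) |
| fixed effects and arbitrary noise | impossible even for one two-point prior (Theorem 4.1a) |
| (E) with Laplace marginals | impossible even for one two-point prior (Theorem 4.1c) |

Both procedures search for *certified oracle regions*, so we call them $\mathrm{CORE}_E$ and $\mathrm{CORE}_G$.

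**Notation.** We write $\Phi$ for the standard normal law, $\phi$ for its density, and $\widehat\Pi(t)=\int e^{it\theta}\,\Pi(d\theta)$ for the Fourier transform of a measure. The *level-$L$ grid* cuts every coordinate axis of $(x,z)$ into half-open intervals at the points $j2^{-L}$, $|j|\le L2^L$. This gives covariate cells $A$, $z$-intervals $I$, and $B_L$ boxes $A\times I$. The grids are nested. A *grid region* is a union of boxes, and $N(\Gamma)$ is the fraction of the points $(x_i,z_i)$ lying in $\Gamma$.

## 2 The $\mathrm{CORE}_E$ Procedure

### 2.1 Dependence Cannot Imitate Signal

Let $Q_n=n^{-1}\sum_i\delta_{\varepsilon_i}$ be the realized noise distribution. Under strong dependence it can be far from $\Phi$, but its tails are still constrained. Define
$$w(s)=\frac{2e^{s^2/2}}{\sqrt\pi\,(2+s^2)},\qquad e(Q)=\int w\,dQ .$$
Then $w\ge1/\sqrt\pi$ and $e(\Phi)=1$. By linearity, $\mathbb E\,e(Q_n)=1$ under any dependence.

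Under (E), the histogram of the $z_i$ is close to $Q_n*\Pi$, where $\Pi$ is the distribution of the effects. If there are many nulls, $\Pi$ has an atom. These two facts are enough to identify the noise.

**Theorem 2.1.** *Let $Q$ be a probability measure with $e(Q)<\infty$, and let $\Pi,\Pi'$ be finite measures on $\mathbb R$. If $\Pi$ has an atom and $Q*\Pi=\Phi*\Pi'$, then $Q=\Phi$ and $\Pi=\Pi'$.*

The proof, in Appendix A.2, uses a form of Hardy's uncertainty principle in which decay of the Fourier transform is known only on a set of positive density. The atom is needed, since $\mathcal N(0,\frac12)*\mathcal N(0,\frac12)=\Phi*\delta_0$. But without an atom at zero there are no false discoveries to make.

### 2.2 The Procedure

The procedure lists every way of explaining the data by effects and noise. It accepts a region only if the region is safe under all of them, with a larger allowance for explanations that need heavy-tailed noise.

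**Algorithm 1 ($\mathrm{CORE}_E$).**

1. Let $L$ be the largest level with $B_L\le n^{1/4}$, and set $\delta=(B_L/\sqrt{n-1})^{1/2}$. If there is no such level, or if $\delta\ge\alpha$, reject nothing.
2. An *explanation* consists of a probability measure $Q$ and measures $\Pi_A$, one for each cell, with total mass one, such that
$$\sum_{A,I}\big|N(A\times I)-(\Pi_A*Q)(I)\big|\le\delta .$$
3. A level-$L$ region $\Gamma$ with $N(\Gamma)>0$ is *certified* if every explanation satisfies
$$\delta+\sum_{A\times I\subseteq\Gamma}\Pi_A(\{0\})\,Q(I)\;\le\;(\alpha-\delta)\,e(Q)\,N(\Gamma).\tag{1}$$
4. Reject the hypotheses in a certified region with the largest $N(\Gamma)$, if there is one.

### 2.3 FDR Control and Power for $\mathrm{CORE}_E$

**Theorem 2.2.**

*(a) Under (E), $\mathrm{CORE}_E$ has $\mathrm{FDR}\le\alpha$ for every $n$.*

*(b) It is oracle efficient for every prior $P$, whenever $Q_n\to\Phi$ weakly in probability.*

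The proof is in Appendix A.3. The condition in (b) is only a law of large numbers, with no rate. It covers independent noise, stationary ergodic noise, and Gaussian noise whose mean absolute correlation tends to zero. The prior needs no smoothness, sparsity or moment condition.

The bound in (a) holds for all certified regions simultaneously. An analyst may therefore choose among them in any way, after seeing all the data.

## 3 The $\mathrm{CORE}_G$ Procedure

### 3.1 A Good Fit Certifies the Nulls

With fixed effects, the correlations may be aligned with $\theta$, and the histogram need not be a convolution. We use the working model of AdaPT-GMM,
$$\theta\mid x\;\sim\;\sum_{k=1}^K\pi_k(x)\,\mathcal N(\mu_k,\tau_k^2),\qquad \tau_k\ge0,\tag{2}$$
where a component with $\mu_k=\tau_k=0$ represents the nulls. The number $K$, the parameters and the measurable functions $\pi_k$ are all unknown.

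Let $\mathcal K_L$ be the compact set of measures $\sum_{k\le L}p_k\mathcal N(\mu_k,1+\tau_k^2)$ with $p_k\ge0$, $\sum_k p_k\le1$ and $|\mu_k|,\tau_k\le L$. Let $\mathrm{dist}(G,G')=\sup_I|G(I)-G'(I)|$, the supremum being over all intervals. For $S\subseteq\{1,\dots,n\}$ define
$$G_S=\frac1n\sum_{i\in S}\delta_{z_i},\qquad G_S^0=\frac1n\sum_{i\in S,\ \theta_i=0}\delta_{z_i},\qquad \hat\pi_S=\int k_L\,dG_S .$$
Here $k_L(z)=\int_{-1}^1(1-|s|)e^{L^2s^2/2}\cos(Lsz)\,ds$ is a kernel of the type used by Jin (2008). It is continuous, it is bounded by $e^{L^2/2}$, and for $Z\sim\Phi$,
$$\mathbb E\,k_L(\theta+Z)=\Big(\frac{\sin(L\theta/2)}{L\theta/2}\Big)^2\in[0,1],\tag{3}$$
with value one at $\theta=0$.

**Theorem 3.1.** *For every $L$ and $\beta>0$ there is $\eta\in(0,1)$ such that, for all $n$, $\theta$, $\Sigma$ and $S$,*
$$\mathbb P\Big\{\mathrm{dist}(G_S,\mathcal K_L)\le\eta\ \text{ and }\ \sup_I\big[G^0_S(I)-\hat\pi_S\Phi(I)\big]>\beta\Big\}\le\beta .$$

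In words, if the histogram passes a goodness-of-fit test, the null statistics can be counted as if they were independent. Nothing is assumed about the non-nulls or about their correlation with the nulls. The proof is in Appendices A.4 and A.5.

### 3.2 FDR Control and Power for $\mathrm{CORE}_G$

Let $\eta_L$ be the constant of Theorem 3.1 for $\beta=1/(LB_L)$. Identify each cell $A$ with the set $\{i:x_i\in A\}$.

**Algorithm 2 ($\mathrm{CORE}_G$ at level $L$).**

1. If $L\le1/\alpha$, or if $\mathrm{dist}(G_A,\mathcal K_L)>\eta_L$ for some cell $A$, reject nothing.
2. Otherwise, certify each level-$L$ region with
$$\frac1L+\sum_{A\times I\subseteq\Gamma}\hat\pi_A\Phi(I)\le\Big(\alpha-\frac1L\Big)N(\Gamma),\qquad N(\Gamma)>0.\tag{4}$$
3. Reject the hypotheses in a certified region with the largest $N(\Gamma)$, if there is one.

**Theorem 3.2.**

*(a) Under (G), $\mathrm{CORE}_G$ has $\mathrm{FDR}\le\alpha$ for every $n$, $L$, $\theta$ and $\Sigma$.*

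*(b) Fix any sequence $\bar\rho_n\to0$. There are levels $L_n\to\infty$ for which $\mathrm{CORE}_G$ is oracle efficient for every prior of the form (2), whenever $\varepsilon\sim\mathcal N(0,\Sigma)$ with $n^{-2}\sum_{i,j}|\Sigma_{ij}|\le\bar\rho_n$.*

The proof is in Appendix A.6. As in AdaPT-GMM, the working model affects only power. Here the same is true of the assumption that dependence is weak.

## 4 What Cannot Be Done

The following statements need no covariates. Efficiency refers to independent noise, and procedures may be randomized.

**Theorem 4.1.**

*(a) Let $\alpha<1/2$ and $P=\pi_0\delta_0+(1-\pi_0)\delta_\mu$, with $\mu>0$ and $\alpha/(1-\alpha)\le\pi_0<1$. No procedure that controls the FDR for all fixed $\theta$ and all noise laws with $\mathcal N(0,1)$ marginals is oracle efficient at $P$.*

*(b) There is $\alpha_0>0$ such that, for $\alpha\le\alpha_0$, no procedure that controls the FDR under (G) is oracle efficient for every prior.*

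*(c) Replace the normal marginals by Laplace marginals. For every $\alpha$ there is a two-point prior at which no procedure valid under (E) is oracle efficient.*

The proof is in Appendix A.7. Part (a) shows that the freedoms in (E) and (G) cannot be combined. Part (b) shows that Theorem 3.2 needs some restriction on the prior, because correlated nulls can be hidden exactly inside a nonparametric Gaussian convolution. Part (c) shows that Theorem 2.2 depends on the shape of the normal distribution.

## 5 Comparison with Other Methods

| Method | Dependence allowed | FDR guarantee | Learns where to reject |
|---|---|---|---|
| AdaPT, AdaPT-GMM | independent nulls | finite-sample | yes |
| Cross-weighting (Ignatiadis and Huber, 2021) | independent folds | finite-sample | yes |
| Conditional calibration (Fithian and Lei, 2022) | known | finite-sample | user-specified |
| Storey, Taylor and Siegmund (2004) | assumed weak | asymptotic | null proportion only |
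| Benjamini–Yekutieli | arbitrary | finite-sample | no |
| $\mathrm{CORE}_E$, $\mathrm{CORE}_G$ | unknown, as in (E) or (G) | finite-sample | yes |

The closest earlier work is that of Schwartzman (2010) and Sun and Stephens (2018). Building on Efron (2007), they argue that correlation distorts a histogram differently from signal. Sun and Stephens observe that it inflates the shoulders but not the tails, and they fit the prior and the realized noise distribution jointly. Their model is a case of (E), and their evidence for FDR control is numerical. Theorem 2.1 turns their observation into an identification theorem, and Theorem 2.2 turns it into a guarantee.

Delattre and Roquain (2016) study empirical distributions of weakly correlated Gaussian vectors. Han and Zhang (2026) study empirical Bayes estimation under correlation, and Zhang (2026) studies mirror thresholds under dependence. We know of no earlier procedure that is valid under (E) or (G) and oracle efficient over these classes of priors.

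Several ingredients are borrowed.

- Optimizing over all mixtures that fit the data follows Donoho (1988) and Ignatiadis and Wager (2022).
- Bounding the FDP by $\alpha$ times a variable of mean one is the e-value principle of Wang and Ramdas (2022) and Xu et al. (2025).
- Theorem 2.1 combines the argument of Hardy (1933) with propagation of smallness in the style of Logvinenko and Sereda (1974). Lysen (2026) proves a related discrete Hardy theorem, and Butucea and Matias (2005) use a Fourier lower bound to identify an unknown noise scale.
- The limit in Appendix A.5 is a version of the representation of Dovbysh and Sudakov (1982).

## 6 Discussion

### 6.1 Extension to the False Discovery Proportion

Fix $\beta\in(0,1)$. In (1), replace $e(Q)$ by $1$ when $e(Q)\le1/\beta$ and by $\infty$ otherwise. The proof of Theorem 2.2, with Markov's inequality, then gives $\mathbb P(\mathrm{FDP}>\alpha)\le\beta+\delta$ under (E). The procedure remains oracle efficient. So control of the realized FDP is also asymptotically free.

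### 6.2 Limitations

These results establish what is statistically possible, and they do not yet give a practical method.

- Power is asymptotic, for fixed priors and point nulls. We prove no rate. Even under independence, the null proportion can in general be estimated only at a logarithmic rate (Cai and Jin, 2010).
- Algorithm 1 is explicit, but we give no efficient way to solve its optimization problem. The constants $\eta_L$ in Algorithm 2 come from a compactness argument.
- Under strong dependence the procedures may reject nothing. The same is true of $\mathrm{CORE}_G$ when (2) fails.
- The oracle we match knows the prior but does not exploit the correlations.

### 6.3 Summary

For $z$-values, weak dependence does not have to be assumed, because the data can certify it. Under either (E) or (G), finite-sample protection against dependence of any strength is compatible with oracle use of the covariates.

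## References

- Benjamini, Y. and Hochberg, Y. (1995). *J. R. Stat. Soc. B* 57.
- Benjamini, Y. and Yekutieli, D. (2001). *Ann. Statist.* 29.
- Butucea, C. and Matias, C. (2005). *Bernoulli* 11.
- Cai, T. T. and Jin, J. (2010). *Ann. Statist.* 38.
- Chao, P. and Fithian, W. (2021). arXiv:2106.15812.
- Delattre, S. and Roquain, E. (2016). *Bernoulli* 22.
- Dobriban, E. (2026). arXiv:2607.12208.
- Donoho, D. L. (1988). *Ann. Statist.* 16.
- Dovbysh, L. N. and Sudakov, V. N. (1982). *Zap. Nauchn. Sem. LOMI* 119.
- Efron, B. (2007). *J. Amer. Statist. Assoc.* 102.
- Fithian, W. and Lei, L. (2022). *Ann. Statist.* 50.
- Gebelein, H. (1941). *Z. Angew. Math. Mech.* 21.
- Guo, W. and Rao, M. B. (2008). *J. Statist. Plann. Inference* 138.
- Han, Q. and Zhang, C.-H. (2026). arXiv:2607.03596.
- Hardy, G. H. (1933). *J. London Math. Soc.* 8.
- Hoeffding, W. (1951). *Ann. Math. Statist.* 22.
- Ignatiadis, N. and Huber, W. (2021). *J. R. Stat. Soc. B* 83.
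- Ignatiadis, N. and Wager, S. (2022). *J. Amer. Statist. Assoc.* 117.
- Jin, J. (2008). *J. R. Stat. Soc. B* 70.
- Lei, L. (2026). arXiv:2607.14812.
- Lei, L. and Fithian, W. (2018). *J. R. Stat. Soc. B* 80.
- Levin, B. Ya. (1996). *Lectures on Entire Functions*. AMS.
- Logvinenko, V. N. and Sereda, Yu. F. (1974). *Teor. Funktsii Funktsional. Anal. i Prilozhen.* 20.
- Lysen, T. K. (2026). arXiv:2605.03679.
- Schwartzman, A. (2010). *J. Amer. Statist. Assoc.* 105.
- Storey, J. D., Taylor, J. E. and Siegmund, D. (2004). *J. R. Stat. Soc. B* 66.
- Sun, L. and Stephens, M. (2018). arXiv:1812.07488.
- Sun, W. and Cai, T. T. (2007). *J. Amer. Statist. Assoc.* 102.
- Wang, R. and Ramdas, A. (2022). *J. R. Stat. Soc. B* 84.
- Xu, Z., Solari, A., Fischer, L., de Heide, R., Ramdas, A. and Goeman, J. (2025). Bringing closure to false discovery rate control. Preprint.
- Zhang, X. (2026). arXiv:2607.17084.

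## A Appendix

### A.1 Approximating the Oracle

Call $\Gamma$ *strictly feasible* if $v(\Gamma)<\alpha r(\Gamma)$.

**Lemma A.1.** *If $r^*>0$, then $r^*$ is the supremum of $r(\Gamma)$ over strictly feasible grid regions.*

*Proof.* We have
$$\mathrm{lfdr}(x,z)=P(\{0\}\mid x)\Big/\int e^{\theta z-\theta^2/2}P(d\theta\mid x).$$
For fixed $x$, this is identically $0$, identically $1$, or the reciprocal of a strictly convex function of $z$. Hence $\mathbb P(\mathrm{lfdr}=\alpha)=0$.

Now $v(\Gamma)-\alpha r(\Gamma)=\mathbb E[(\mathrm{lfdr}-\alpha)\mathbf 1_\Gamma]$. If this vanishes and $r(\Gamma)>0$, then $\mathrm{lfdr}>\alpha$ on a part of $\Gamma$ of positive probability. The law of $(x,z)$ has no atoms, so removing an arbitrarily small piece of that part makes $\Gamma$ strictly feasible. Finally, grid regions approximate every Borel set in probability. ∎

To prove $R/n\ge r^*-o_P(1)$, it therefore suffices to show two things for each strictly feasible grid region $\Gamma$: that $N(\Gamma)\to r(\Gamma)$ in probability, and that $\Gamma$ is certified with probability tending to one. Below, $P_A=P(x\in A,\ \theta\in\cdot\,)$.

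### A.2 Proof of Theorem 2.1

We use two classical facts (Levin, 1996, Lectures 6 and 8).

- *Phragmén–Lindelöf.* Consider a subharmonic function in a sector of opening $\pi/\rho$ that is at most $o(|t|^\rho)$. If it is bounded above on the boundary, then it is bounded above in the sector.
- *The indicator.* For an entire $F$ with $\log|F(t)|\le C(1+|t|^2)$, let $h(\varphi)=\limsup_{r\to\infty} r^{-2}\log|F(re^{i\varphi})|$. On any interval shorter than $\pi/2$, $h$ lies below each function $c_1\cos2\varphi+c_2\sin2\varphi$ that dominates it at the endpoints. If $h\le0$ everywhere, then $\log|F(t)|\le o(|t|^2)$ uniformly.

The two measures $\Pi,\Pi'$ have equal mass, which we normalize to one. Put $F(t)=e^{t^2/2}\widehat Q(t)$. Since $e(Q)<\infty$, $F$ is entire, and
$$|F(a+ib)|\le e^{(a^2-b^2)/2}\,e(Q)\,\sup_s\frac{e^{-bs}}{w(s)}\le C(1+b^2)e^{a^2/2}.\tag{5}$$
On the real line, $F\widehat\Pi=\widehat{\Pi'}$. We show that $F$ is constant.

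**Step 1: $F$ is bounded on a set of positive density.** Let $\Pi$ have mass $p>0$ at $\theta_0$. The average of $e^{-it\theta_0}\widehat\Pi(t)$ over any interval of length $\ell$ differs from $p$ by at most
$$\int_{\theta\ne\theta_0}\min\Big\{1,\frac{2}{\ell|\theta-\theta_0|}\Big\}\,\Pi(d\theta).$$
This is at most $p/4$ for all $\ell\ge\ell_0$, say. So the closed set $E=\{t\in\mathbb R:|\widehat\Pi(t)|\ge p/2\}$ fills at least the fraction $p/4$ of every interval of length at least $\ell_0$. The subharmonic function $u=\log(p|F|/2)$ satisfies $u\le0$ on $E$.

**Step 2: growth on the real line is slower than in the plane.** Let $m(a,r)$ be the maximum of $u^+$ on the disc $|t-a|\le r$. We claim that, for some $c\in(0,1)$,
$$m(a,r)\le(1-c)\,m(a,2r)\qquad(a\in\mathbb R,\ r\ge\ell_0).$$

Rescale so that $a=0$ and $r=1$, and let $E'=E\cap[-1,1]$. Define $g(t)=\int_{E'}\mathsf G(t,s)\,ds$, where $\mathsf G$ is the Green function of the disc of radius $2$. Then $g$ is continuous, harmonic off $E'$, and zero on the boundary circle. With absolute constants, $0\le g\le C_1$ everywhere and $g\ge c_1p$ on the unit disc.

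The function $u-m(0,2)(1-g/C_1)$ is subharmonic off $E'$, and it is nonpositive on $E'$ and on the boundary circle. The maximum principle gives the claim.

Iterating the claim from $r=\ell_0$ up to $r$ of order $|a|$, we find $\kappa\in(0,1)$ with
$$u(a)\le C|a|^{-\kappa}\,m(0,2|a|)\qquad\text{for real $a$ with $|a|$ large.}\tag{6}$$

**Step 3: minimal type.** By (5) and (6), we have $h(0)\le0$, $h(\pi)\le0$ and $h(\varphi)\le\frac12\cos^2\varphi$. For $0<\varphi<\psi<\pi/2$ this gives
$$h(\varphi)\le\frac{\cos^2\psi}{2}\cdot\frac{\sin2\varphi}{\sin2\psi}=\frac{\cot\psi}{4}\sin2\varphi .$$
Letting $\psi\uparrow\pi/2$ yields $h(\varphi)\le0$. The other quadrants are the same. So $u(t)\le o(|t|^2)$.

**Step 4: order zero.** Suppose $F$ has order $\sigma\in(0,2]$, and choose $\rho$ with $\max\{\sigma-\kappa,0\}<\rho<\sigma$. By (5) and (6), $u(t)\le C(1+|t|^\rho)$ on both axes.

Take a quadrant with bisecting angle $\varphi_0$. Since $\cos(\rho\pi/4)>0$, the function $u(t)-C'\,\mathrm{Re}\,(te^{-i\varphi_0})^\rho$ is bounded above on its boundary for large $C'$. By Step 3 and Phragmén–Lindelöf, it is bounded above inside. So $F$ has order at most $\rho$, a contradiction.

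Thus $F$ has order zero. By (5) and Phragmén–Lindelöf, $F(t)/(t\pm1)^2$ is bounded in the half-plane $\pm\,\mathrm{Re}\,t\ge0$. So $F$ is a polynomial. It is bounded on the unbounded set $E$, and therefore $F\equiv F(0)=1$. This gives $Q=\Phi$, and then $\Pi=\Pi'$. ∎

### A.3 Proof of Theorem 2.2

**(a)** Condition on $\varepsilon$ and on the unordered collection of pairs $(x_i,\theta_i)$. By (E), the pairs are matched to the noise variables by a uniform random permutation.

Let $\Pi_A=n^{-1}\sum_{i:x_i\in A}\delta_{\theta_i}$, and let $N_0(\Gamma)$ be the number of nulls in $\Gamma$ divided by $n$. The conditional means of $N(A\times I)$ and $N_0(A\times I)$ are $(\Pi_A*Q_n)(I)$ and $\Pi_A(\{0\})Q_n(I)$.

For a uniform permutation $\sigma$, the sum $\sum_i a_{i\sigma(i)}$ has variance $(n-1)^{-1}\sum_{i,j}\tilde a_{ij}^2$, where $\tilde a$ is the doubly centered array (Hoeffding, 1951). For entries in $[0,1]$ we have $\sum\tilde a_{ij}^2\le n^2/4$. So each of our $2B_L$ fractions has standard deviation at most $1/(2\sqrt{n-1})$.

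Their total absolute deviation therefore has mean at most $\delta^2$, and it is at most $\delta$ with probability at least $1-\delta$. On that event, $(Q_n,(\Pi_A))$ is an explanation, and by (1) every certified region satisfies
$$N_0(\Gamma)/N(\Gamma)\le(\alpha-\delta)\,e(Q_n).\tag{7}$$
Hence $\mathrm{FDR}\le(\alpha-\delta)\,\mathbb E\,e(Q_n)+\delta=\alpha$.

**(b)** Here $L\to\infty$ and $\delta\to0$. Truncating $w$ and using the normal marginals shows that $e(Q_n)\to1$ in probability. So (7) gives $\mathrm{FDP}\le\alpha+o_P(1)$.

Fix a box $A\times I$ of any level. Given $\varepsilon$, $N(A\times I)$ is an average of independent indicators with mean $\int P_A(I-s)\,Q_n(ds)$. The integrand is bounded and has countably many discontinuities. Hence
$$N(A\times I)\to(\Phi*P_A)(I)=r(A\times I)\quad\text{in probability.}\tag{8}$$
There are countably many boxes. By passing to subsequences, it suffices to argue deterministically, assuming that (8) holds for all of them.

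Let $\Gamma$ be a strictly feasible region of level $k$. Suppose that for infinitely many $n$ some explanation $(Q^n,(\Pi^n_A))$ violates (1). Add up the measures $\Pi_A^n$ within each level-$k$ cell, and from now on let $A$ denote such a cell.

The left side of (1) is at most $1+\delta$, and $N(\Gamma)\to r(\Gamma)>0$. So $e(Q^n)$ is bounded, and $(Q^n)$ is tight. By (8) and the definition of an explanation, $\Pi_A^n*Q^n\to\Phi*P_A$ weakly. Thus $(\Pi^n_A)$ is also tight. Along a subsequence, $Q^n\to Q$ and $\Pi_A^n\to\Pi_A$ weakly, with
$$Q*\Pi_A=\Phi*P_A,\qquad e(Q)\le\liminf e(Q^n)<\infty,\qquad \limsup\Pi_A^n(\{0\})\le\Pi_A(\{0\}).$$

If no $\Pi_A$ has an atom at zero, the left side of (1) tends to zero. The right side has lower limit at least $\alpha r(\Gamma)/\sqrt\pi>0$, which contradicts the violation.

Otherwise Theorem 2.1 gives $Q=\Phi$, and hence $\Pi_A=P_A$ for every $A$. The left side of (1) then has upper limit at most $v(\Gamma)$. The right side has lower limit at least $\alpha r(\Gamma)>v(\Gamma)$, which is again a contradiction.

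So $\Gamma$ is eventually certified, and Lemma A.1 completes the proof. ∎

### A.4 Gaussian Mixtures along a Line

**Lemma A.2.** *Let $(y,a)$ be a random pair with $|a|\le1$. Suppose that, for infinitely many real $\xi$, the law of $y+a\xi$ is a mixture of at most $L$ normal laws. Then $a$ takes at most $L$ values almost surely.*

*Proof.* The hypothesis implies that $y$ has all exponential moments.

**Step 1: continuation to large $\xi$.** Let $M_j(m,v)$ be the $j$th moment of $\mathcal N(m,v)$, which is a polynomial in $(m,v)$. Consider the equations
$$\sum_{k\le L}p_kM_j(m_k,v_k)=\mathbb E(y+a\xi)^j,\qquad j\ge0,$$
in the unknowns $(p_k,m_k,v_k)$, over the field $\mathbb C(\xi)$. They generate a proper ideal. Otherwise some finite combination of them would equal $1$, and they could be solved only at its finitely many poles.

By the Nullstellensatz, they have a solution in the algebraic closure of $\mathbb C(\xi)$. By Puiseux's theorem, the $p_k,m_k,v_k$ can be taken to be convergent Laurent series in $s=\xi^{-1/D}$ for some integer $D$, with finitely many negative powers. Thus, for all large $\xi>0$ and all $t\in\mathbb C$,
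$$\mathbb E\,e^{t(y+a\xi)}=\sum_kp_k(\xi)\,e^{q_k(\xi,t)},\qquad q_k=m_k(\xi)t+\tfrac12v_k(\xi)t^2 .\tag{9}$$
Merge terms with identical $q_k$, and delete terms with $p_k\equiv0$.

**Step 2: $m_k$ and $v_k$ are $O(\xi)$.** Put $k$ and $l$ in the same class if $m_k-m_l$ and $v_k-v_l$ stay bounded as $\xi\to\infty$. Choose a representative $c$ of each class.

The terms of a class sum to $e^{q_c}S_c(s,t)$, where a power of $s$ times $S_c$ is holomorphic for $s$ near $0$ and $t\in\mathbb C$. Also $S_c\not\equiv0$, because exponentials of distinct quadratics without constant term are linearly independent. So $S_c=s^{j_c}(g_c(t)+O(s))$ for some integer $j_c$ and some nonzero entire function $g_c$.

For distinct classes, $q_c-q_{c'}$ has a leading term $\xi^\gamma(b_1t+b_2t^2)$ with $\gamma>0$ and $(b_1,b_2)\neq0$. For almost every $t\in\mathbb C$, all these leading terms have nonzero real part and all $g_c(t)$ are nonzero. For such $t$, one class dominates the sum in (9). The left side of (9) has modulus at most $e^{|t|\xi}\,\mathbb E e^{|t||y|}$. Therefore
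$$\max_c\mathrm{Re}\,q_c(\xi,t)\le|t|\xi+O(\log\xi).$$
If some $q_c$ had a leading power $\gamma>1$, we could choose such a $t$ that makes the real part of its leading coefficient positive. This would contradict the bound, so $m_k,v_k=O(\xi)$.

**Step 3: rescaling.** Let $\lambda_k=\lim m_k(\xi)/\xi$. Replacing $t$ by $t/\xi$ in (9) gives
$$\mathbb E\,e^{t(a+y/\xi)}=\sum_kp_k(\xi)\,e^{\lambda_kt}\,e^{r_k(\xi,t)},$$
where $r_k$ is quadratic in $t$ and is $O(s)$ locally uniformly.

Each $p_k$ grows at most like a power of $1/s$. So, for a large fixed $J$, replacing each $e^{r_k}$ by $\sum_{j<J}r_k^j/j!$ changes the sum by $o(1)$. The resulting function of $t$ is annihilated by $\prod_k(\partial_t-\lambda_k)^{2J}$. The same is then true of its locally uniform limit $\mathbb Ee^{ta}$. Hence $\mathbb E[e^{ta}\prod_k(a-\lambda_k)^{2J}]=0$ for all $t$, and so $a\in\{\lambda_k\}$ almost surely. ∎

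### A.5 Proof of Theorem 3.1

Suppose the claim fails for some $L$ and $\beta$. Then there is a sequence of problems $(n,\theta,\Sigma,S)$, indexed by $j$, with $\eta_j\to0$, in each of which the displayed event has probability greater than $\beta$.

**Step 1: a limiting factor model.** Realize all the problems with one sequence $W=(W_1,W_2,\dots)$ of independent standard normals. Using the eigenbasis of $\Sigma$, write $\varepsilon_i=\langle u_i,W\rangle$, where the $u_i\in\ell^2$ are unit vectors and
$$\sum_iu_iu_i^\top=\mathrm{diag}(\lambda_1,\lambda_2,\dots),\qquad \lambda_1\ge\lambda_2\ge\cdots,\qquad \lambda_k\le n/k .$$
Give the unit ball of $\ell^2$ the topology of coordinatewise convergence, in which it is compact and metrizable. Let $\nu_j=n^{-1}\sum_{i\in S}\delta_{(\theta_i,u_i)}$, and let $\nu_j^0$ be its restriction to $\{\theta=0\}$.

By Markov's inequality, some outcome satisfies both $\mathrm{dist}(G_S,\mathcal K_L)\le\eta_j$ and $n^{-1}\sum_i\varepsilon_i^2\le2/\beta$. Hence
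$$\nu_j(|\theta|>2M)\le\sup_{G\in\mathcal K_L}G(|z|>M)+2\eta_j+\frac{2}{\beta M^2},$$
so $(\nu_j)$ is tight. Pass to a subsequence with $\nu_j\to\nu$ and $\nu_j^0\to\nu^0$. Then $\nu^0\le\nu$, and $\nu^0$ is concentrated on $\{\theta=0\}$. Define
$$G_W=\int\mathcal N\big(\theta+\langle u,W\rangle,\ 1-\|u\|^2\big)\,d\nu,$$
and define $G_W^0$ in the same way from $\nu^0$. The series $\langle u,W\rangle$ converges for almost every pair $(u,W)$.

The conditional mean of $\widehat G_S(t)$ given $W_1,\dots,W_m$ is
$$\int\exp\Big\{it\theta+it\sum_{k\le m}u_kW_k-\frac{t^2}2\Big(1-\sum_{k\le m}u_k^2\Big)\Big\}\,d\nu_j .$$
The gradient of $\widehat G_S(t)$ in the remaining coordinates has squared norm at most $t^2\lambda_{m+1}/n\le t^2/m$. By the Gaussian Poincaré inequality, this also bounds the conditional variance.

Letting $j\to\infty$ and then $m\to\infty$ shows that $\widehat G_S(t)\to\widehat G_W(t)$ in $L^2$ for each $t$. Along a further subsequence, the convergence holds almost surely for almost every $t$. The total masses also converge. Thus $G_S\to G_W$ weakly almost surely, and likewise $G_S^0\to G_W^0$.

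Let $\mathcal A=\{W:G_W\in\mathcal K_L\}$. Since $\mathcal K_L$ is compact, the condition $\mathrm{dist}(G_S,\mathcal K_L)\le\eta_j$ eventually fails almost surely outside $\mathcal A$. In particular $\mathbb P(\mathcal A)\ge\beta$. We may assume $\nu\ne0$, since otherwise $G_S^0$ and $\hat\pi_S$ both tend to zero, which is already a contradiction.

**Step 2: there are finitely many loading vectors.** Take a unit vector $f$ with finitely many nonzero coordinates. Write $W=\xi f+W'$, with $\xi$ standard normal and independent of $W'$. By Fubini's theorem, we can fix $W'$ so that $\langle u,W'\rangle$ converges for $\nu$-almost every $u$, and $\xi f+W'\in\mathcal A$ for a set of $\xi$ of positive measure.

Draw $(\theta,u)$ from the normalization of $\nu$, and draw an independent $Z\sim\Phi$. Up to normalization, $G_{\xi f+W'}$ is the law of $y+a\xi$, where
$$a=\langle u,f\rangle,\qquad y=\theta+\langle u,W'\rangle+\sqrt{1-\|u\|^2}\,Z .$$
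By Lemma A.2, $\langle u,f\rangle$ takes at most $L$ values. Any $L+1$ distinct points of the ball are separated by one such continuous functional. So the $u$-marginal of $\nu$ has at most $L$ support points. Write $\nu=\sum_g\nu_g\otimes\delta_{u_g}$, where now the $u_g$ are these distinct points and each $\nu_g$ is a measure in $\theta$.

**Step 3: the nulls have zero loading.** For $W\in\mathcal A$ we have $G_W=\Phi*\Pi_W$ for a measure $\Pi_W$ of mass at most one, and
$$\widehat\Pi_W(t)=\sum_gb_g(t)\,e^{it\langle u_g,W\rangle},\qquad b_g(t)=e^{\|u_g\|^2t^2/2}\,\widehat\nu_g(t).\tag{10}$$
For $g\ne g'$, the Riemann–Lebesgue lemma gives $\mathbb E[\mathbf 1_{\mathcal A}\,e^{it\langle u_g-u_{g'},W\rangle}]\to0$ as $|t|\to\infty$. Integrating $|\widehat\Pi_W(t)|^2\le1$ over $\mathcal A$ therefore shows that every $b_g$ is bounded.

If $u_g\ne0$, it follows that $\widehat\nu_g(t)\to0$, so $\nu_g$ has no atoms. Hence $\nu^0=\pi_0\delta_{(0,0)}$ for some $\pi_0\ge0$, and $G_W^0=\pi_0\Phi$.

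Now average (10) over $t\in[-T,T]$ and let $T\to\infty$. The left side tends to $\Pi_W(\{0\})$. The average of a term with $u_g\ne0$ has second moment at most
$$\frac{C}{T^2}\int_{-T}^T\!\int_{-T}^Te^{-\|u_g\|^2(t-t')^2/2}\,dt\,dt'=O(1/T).$$
The term with $u_g=0$ tends to $\nu_g(\{0\})\ge\pi_0$; if there is no such term, then $\pi_0=0$. Therefore $\Pi_W(\{0\})\ge\pi_0$ almost surely on $\mathcal A$.

**Step 4: conclusion.** Almost surely on $\mathcal A$, we have $\mathrm{dist}(G_S^0,\pi_0\Phi)\to0$, because the limit has no atoms. By (3), also
$$\hat\pi_S\to\int k_L\,dG_W\ge\Pi_W(\{0\})\ge\pi_0 .$$
So the event in the theorem eventually fails almost surely, both on and off $\mathcal A$. This contradicts its having probability greater than $\beta$. ∎

### A.6 Proof of Theorem 3.2

**(a)** Apply Theorem 3.1 to each cell. Outside an event of probability at most $1/L$, either the procedure stops in Step 1, or
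$$G_A^0(I)\le\hat\pi_A\Phi(I)+\frac1{LB_L}\quad\text{for every box }A\times I.$$
In the second case, (4) gives $\mathrm{FDP}\le\alpha-1/L$. Hence $\mathrm{FDR}\le\alpha$.

**(b)** Let $L=L_n\to\infty$ so slowly that $\bar\rho_n\,(B_L\eta_L^{-3}+e^{L^2})\to0$. Part (a), applied conditionally on the pairs $(x_i,\theta_i)$, gives $\mathrm{FDP}\le\alpha$ with probability tending to one.

Gebelein's (1941) inequality states that the correlation between functions of $\varepsilon_i$ and of $\varepsilon_j$ is at most $|\Sigma_{ij}|$. Integrating out the independent pairs, we obtain for every bounded $f$
$$\mathrm{Var}\Big(\frac1n\sum_if(x_i,z_i)\Big)\le\|f\|_\infty^2\,\bar\rho_n.\tag{11}$$

Under (2), once $L$ is large, $\mathbb E\,G_A=\Phi*P_A\in\mathcal K_L$ for every cell $A$. Apply Chebyshev's inequality at $O(1/\eta_L)$ quantiles of this measure, and use monotonicity between them. The probability that some cell fails the test in Step 1 is then $O(B_L\bar\rho_n\eta_L^{-3})$, which tends to zero.

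Let $\Gamma$ be a strictly feasible region of level $k$, and let $A$ be a level-$k$ cell. The sum of the estimates $\hat\pi$ over the subcells of $A$ has variance at most $e^{L^2}\bar\rho_n\to0$. By (3) and dominated convergence, its mean tends to $P_A(\{0\})$.

So the left side of (4) tends to $v(\Gamma)$ in probability. By (11), $N(\Gamma)\to r(\Gamma)$, so the right side tends to $\alpha r(\Gamma)>v(\Gamma)$. Lemma A.1 completes the proof. ∎

### A.7 Proof of Theorem 4.1

In (a) and (b) we use a random $\theta$, and in (b) also a random $\Sigma$. If the averaged FDR exceeds $\alpha$, then so does the FDR at some fixed value.

**(a)** Write $\pi_1=1-\pi_0$ and $\ell_i=\mathrm{lfdr}(z_i)$. The oracle region is $\Gamma=[c,\infty)$, with $v(\Gamma)=\alpha r(\Gamma)$ and $\ell^*=\mathrm{lfdr}(c)>\alpha$.

Let $\mathcal R$ be the rejection set of an efficient procedure. Given the data, the null indicators are independent, so $V=\sum_{\mathcal R}\ell_i+o_P(n)$. Hence
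$$\sum_{i\in\mathcal R}(\ell^*-\ell_i)\ge(\ell^*-\alpha)nr^*-o_P(n)=\sum_{i:z_i\in\Gamma}(\ell^*-\ell_i)-o_P(n).$$
The difference between the last sum and the first is the sum of $|\ell^*-\ell_i|$ over the indices where the two sets disagree. Since $\ell_i$ has a continuous law, there are $o_P(n)$ such indices.

For small $s>0$, define a law $J$ for $(\theta,z)$ by the following densities in $z$:
$$\pi_0\phi+s\phi\mathbf 1_\Gamma\ \text{ on }\{\theta=0\},\qquad \pi_1\phi(\cdot-\mu)-s\phi\mathbf 1_\Gamma\ \text{ on }\{\theta=\mu\}.$$
Its $z$-marginal is the same as under $P$. Its null probability is $\pi_0'=\pi_0+s\Phi(\Gamma)$. Put $p=\pi_0'/(\pi_0+s)<1$.

The identity $(1-\alpha)\pi_0\Phi(\Gamma)=\alpha\pi_1\Phi(\Gamma-\mu)$ gives $\Phi(\Gamma)<\pi_1$. So for small $s$ we have $(1+s)\Phi(\Gamma)\le\pi_1$, which is equivalent to $p\pi_1\le1-\pi_0'$. Consequently
$$p\,J(dz\mid\theta)\le\mathcal N(\theta,1)(dz)\quad\text{for both values of }\theta .$$

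Draw the $\theta_i$ i.i.d. with null probability $\pi_0'$, and toss one independent coin with heads probability $p$. On heads, draw the $z_i$ independently from $J(\cdot\mid\theta_i)$. On tails, draw them from $\{\mathcal N(\theta_i,1)-pJ(\cdot\mid\theta_i)\}/(1-p)$. Given $\theta$, each $z_i$ is $\mathcal N(\theta_i,1)$.

On heads, the data have the same law as under $P$ with independent noise, so the procedure rejects $\Gamma$ up to $o_P(n)$ indices. Therefore
$$\liminf\mathrm{FDR}\ge p\,\frac{(\pi_0+s)\Phi(\Gamma)}{r(\Gamma)}=\alpha\,\frac{\pi_0'}{\pi_0}>\alpha .$$

**(b)** We build a one-factor model whose nulls have loading $1/2$, and we cancel their high frequencies using non-nulls with larger loadings.

Let $\rho$ be uniform on $[3/4,1]$, with orthonormal polynomials $P_j$. These satisfy $|P_j|\le C^{j+1}$ on $[1/2,1]$. Take a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $m_t=c(1+t^2)$ and
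$$\kappa_t(\rho)=\sum_{j\ge0}\chi(j/m_t)\,P_j(\tfrac12)\,P_j(\rho).$$
For small $c>0$, $\kappa_t$ and its first two $t$-derivatives are $O(e^{t^2/16})$. For every polynomial $q$ of degree at most $m_t$, we have $\mathbb E[\kappa_t(\rho)q(\rho)]=q(\frac12)$, and the $t$-derivatives of $\kappa_t$ are orthogonal to $q$.

Define $h_\rho$ by $\widehat h_\rho(t)=\kappa_t(\rho)\,e^{-(\rho^2-1/4)t^2/2}$. Since $(\rho^2-\frac14)/2\ge\frac5{32}$, this transform and its first two derivatives are integrable, uniformly in $\rho$. So $h_\rho$ is real and $|h_\rho(\theta)|\le C/(1+\theta^2)$.

Now define a joint law for the effect and the loading. It puts mass $s$ at $(0,\frac12)$. On the rest, it has density
$$\big(\mathrm{Cauchy}*\mathcal N(0,\rho^2)\big)(\theta)-s\,h_\rho(\theta)$$
with respect to $d\theta$ and the law of $\rho$. For small $s>0$ this density is nonnegative. The total mass is one, because $\mathbb E\,\kappa_0(\rho)=1$.

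Draw $(\theta_i,\rho_i)$ i.i.d. from this law, and set $z_i=\theta_i+\rho_iW+\sqrt{1-\rho_i^2}\,Z_i$, with $W$ and the $Z_i$ independent standard normals. Given all the $(\theta_i,\rho_i)$, condition (G) holds. Given $W=\xi$, the $z_i$ are i.i.d., and their characteristic function is $e^{-t^2/2}$ times
$$\mathbb E\,e^{-|t|+it\rho\xi}+s\,e^{t^2/8}D_\xi(t),\qquad D_\xi(t)=e^{it\xi/2}-\mathbb E[\kappa_t(\rho)e^{it\rho\xi}].\tag{12}$$

Let $|\xi|\le1$, and approximate $e^{it\rho\xi}$ by its Taylor polynomial in $\rho$ of degree $\lfloor m_t\rfloor-2$. For large $|t|$ the remainder is at most $\exp\{-(c+o(1))t^2\log|t|\}$. The polynomial part contributes nothing to $D_\xi$ or to its first two derivatives. So these three functions are $O(e^{-t^2/2})$, uniformly in $\xi$.

The second term in (12) is thus the transform of a real function bounded by $Cs/(1+\theta^2)$. The first term is the transform of a density bounded below by a constant times $1/(1+\theta^2)$. For small $s$, (12) is therefore the characteristic function of a prior $P_\xi$ that has a density.

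Under $P_\xi$ there are no nulls, so $r^*=1$, and an efficient procedure rejects all but $o_P(n)$ hypotheses. In the factor model, its FDP then tends to $s$ whenever $|W|\le1$. So $\liminf\mathrm{FDR}\ge s\,\mathbb P(|W|\le1)>2s/3$. Take $\alpha_0=2s/3$.

**(c)** Let $f(z)=e^{-|z|}/2$ and $P=(\delta_0+\delta_\mu)/2$. Choose $\mu>0$ so that $p=2/(1+e^\mu)$ satisfies $\alpha<p<\min\{1,2\alpha\}$. The marginal density $g$ of $z$ obeys $pg\le f$. For $z\ge\mu$ we have $\mathrm{lfdr}(z)=p/2<\alpha$, so $r^*>0$.

Now let $\theta=0$. With probability $p$ draw the noise i.i.d. from $g$, and otherwise draw it i.i.d. from $(f-pg)/(1-p)$. The marginals are Laplace, and (E) holds. In the first case an efficient procedure makes a rejection with probability tending to one, and every rejection is false. Hence $\liminf\mathrm{FDR}\ge p>\alpha$. ∎
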